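\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cred}{\mathfrak c^{\mathrm{red}}}
\newcommand{\cbar}{\overline{\mathfrak c}^{\,\mathrm{red}}}
\newcommand{\ql}{\mathrm{ql}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Lip}{Lip}
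\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\bary}{bar}

\begin{document}

\title[Non-injectivity of coarse co-assembly]{Non-injectivity of the coarse co-assembly map for expanders and for groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Emerson and Meyer introduced the coarse co-assembly map as a dual of the coarse Baum--Connes map, and Engel showed that it need not be surjective for spaces of bounded geometry. We show that it need not be injective, even rationally. Its kernel has uncountable rank for every expanding box space of a group that coarsely embeds into Hilbert space, for every expander of large girth, and for a suitable finitely generated group. We also show that Higson's counterexample to the coarse Baum--Connes conjecture survives in the quasi-local algebra when the underlying group is exact. This answers two questions of Engel for all exact Kazhdan groups, in particular for the linear ones. The proofs rest on an integer that compares the rank of a slowly varying projection on an expander with the rank of its mean.
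\end{abstract}
\maketitle

\section{Introduction}

The coarse co-assembly map
\[
\mu_X^*\colon K_{*+1}(\cred X)\longrightarrow KX^*(X)
\]
compares the vector bundles that vary slowly at infinity on a metric space $X$ with the topology of the Rips complexes of $X$. Emerson and Meyer defined it, proved that it is an isomorphism for groups that coarsely embed into Hilbert space, and tied it to the Dirac--dual-Dirac method \cite{EM1,EM2}. It is dual to the coarse assembly map. Higson showed that the latter is not surjective for box spaces of Kazhdan groups such as $SL_3(\Z)$, see \cite{HLS}, and Willett and Yu did the same for expanders of large girth \cite{WY1}.

Recently Engel \cite{Engel} dualized OpenAI's counterexample to the coarse Novikov conjecture and obtained a space of bounded geometry for which $\mu_X^*$ is not rationally surjective. He also examined whether Higson's example can be dualized, and left two questions open \cite[\S 1 and \S 5.4]{Engel}. Is $\mu^*_X$ rationally injective for Higson's space? Does Higson's counterexample persist in the $K$-theory of the quasi-local algebra? We begin with the first question. Throughout, we write $\cZ=\prod_{\N}\Z/\bigoplus_{\N}\Z$.

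\begin{theorem}\label{thm:main}
Let $X$ be an expander that is locally modelled on a finitely generated group $\Gamma$. Assume that $\Gamma$ has a $\gamma$-element, for instance that $\Gamma$ coarsely embeds into Hilbert space. Then the kernel of
\[
\mu_X^*\colon K_0(\cred X)\longrightarrow KX^1(X)
\]
surjects onto $\cZ$. In particular, $\mu_X^*$ is not rationally injective.
\end{theorem}

The terms have the following meaning. An \emph{expander} is a sequence $(X_n)$ of finite connected graphs of uniformly bounded degree, with $|X_n|\to\infty$, whose Laplacians have a uniform spectral gap. We regard it as a metric space $X=\bigsqcup X_n$, where each $X_n$ has its graph metric and $d(X_n,X\setminus X_n)\to\infty$. Let $S$ be a finite symmetric generating set of $\Gamma$. We say that $X$ is \emph{locally modelled on} $\Gamma$ if each $X_n$ is a subset of a right $\Gamma$-set $\Omega_n$ in such a way that
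\begin{itemize}
\item adjacent vertices $x,y\in X_n$ satisfy $y\in xS$;
\item every $g\neq 1$ has no fixed point in $X_n$ once $n$ is large.
\end{itemize}

There are two main examples. A \emph{box space} of $\Gamma$ consists of the Cayley graphs of $\Gamma/\Gamma_n$, for a decreasing sequence of normal subgroups of finite index with trivial intersection. It is locally modelled on $\Gamma$, and it is an expander if $\Gamma$ is an infinite Kazhdan group. An expander of \emph{large girth}, meaning that $\girth(X_n)\to\infty$, is locally modelled on a free product of finitely many copies of $\Z/2$. To see this, colour the edges properly with a fixed finite set of colours, and attach infinite trees to $X_n$ so that every colour occurs once at every vertex.

To our knowledge, no space of bounded geometry was previously known to have a non-injective co-assembly map. The failure is not confined to disjoint unions of finite graphs.

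\begin{theorem}\label{thm:group}
There is a finitely generated group $G$ such that, for the word metric, the kernel of $\mu_G^*\colon K_0(\cred G)\to KX^1(G)$ surjects onto $\cZ$.
\end{theorem}

We turn to the second question. The quasi-local algebra $C^*_\ql(X)$ contains the Roe algebra $C^*(X)$. The two agree when $X$ has property A \cite{SZ}, and they differ for expanders \cite{Ozawa}. The Roe algebra of an expander contains the \emph{Kazhdan projection} $P$, which projects onto the functions that are constant on each $X_n$. Its class is the one that Higson showed to be missed by the assembly map.

\begin{theorem}\label{thm:ql}
Let $X$ be an expander that is locally modelled on a finitely generated exact group. Then no nonzero multiple of $[P]\in K_0(C^*_\ql(X))$ lies in the image of the quasi-local assembly map
\[
KX_0(X)\xrightarrow{\ \mu_X\ }K_0(C^*(X))\longrightarrow K_0(C^*_\ql(X)).
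\]
\end{theorem}

Countable linear groups are exact \cite{GHW}, and exact groups coarsely embed into Hilbert space. Both questions are therefore answered in the following case.

\begin{corollary}
Let $X$ be a box space of an infinite exact Kazhdan group, for example of $SL_m(\Z)$ with $m\geqslant3$. Then the coarse co-assembly map of $X$ is not rationally injective, and the quasi-local assembly map of $X$ is not rationally surjective.
\end{corollary}

Our arguments do use the hypotheses on $\Gamma$, and they leave the remaining case open.

\begin{question}
Do the conclusions of Theorems \ref{thm:main} and \ref{thm:ql} hold for the box spaces of every infinite residually finite Kazhdan group?
\end{question}

All three proofs use one invariant. If $p$ is a projection-valued function with small Lipschitz constant on an expanding graph, then its mean is close to a projection. We call the rank of $p$ minus the rank of this projection the \emph{defect} of $p$. It is unchanged by slowly varying homotopies, but the topological type of $p$ does not determine it. The fact that averaging over expanding sets is multiplicative on the stable Higson corona was already used by Engel \cite{Engel}. What we add is the construction of projections with arbitrarily small Lipschitz constant and defect one. They come from a Fredholm operator of index one on a multiple of the regular representation of $\Gamma$. To extend such projections from an expander to a group that contains it, we use the Lipschitz control technique of Wang, Xie and Yu \cite{WXY}.

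Section \ref{sec:prelim} fixes notation. Section \ref{sec:defect} introduces the defect and explains how it detects the kernel of $\mu_X^*$. In Section \ref{sec:construction} we construct projections of defect one and prove Theorem \ref{thm:main}. Theorems \ref{thm:group} and \ref{thm:ql} are proved in Sections \ref{sec:group} and \ref{sec:ql}.

\section{Preliminaries}\label{sec:prelim}

This section collects what we need about the co-assembly map and about pairs of projections. The general references are \cite{EM1} and \cite[\S2]{Engel}.

\subsection{The stable Higson corona and the co-assembly map}

Let $V$ be a separable infinite dimensional Hilbert space and $\K$ the compact operators on it. For a proper metric space $Z$, let $\cbar Z$ be the $C^*$-algebra of bounded continuous functions $f\colon Z\to B(V)$ such that $f(x)-f(y)\in\K$ for all $x,y$, and such that $f$ has \emph{vanishing variation}: for every $R$,
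\[
\sup\{\|f(x)-f(y)\|: d(x,y)\leqslant R\}\longrightarrow0\quad\text{as }x\to\infty .
\]
The reduced stable Higson corona is the unital algebra $\cred Z=\cbar Z/C_0(Z,\K)$.

Let $X$ be a uniformly discrete metric space of bounded geometry. The simplices of the Rips complex $P_r(X)$ are the subsets of diameter at most $r$. We give $P_r(X)$ a proper metric for which the simplices are uniformly bounded and $X\subset P_r(X)$ is a coarse equivalence. There is an exact sequence of $\sigma$-$C^*$-algebras
\[
0\longrightarrow\varprojlim_r C_0(P_r(X),\K)\longrightarrow\varprojlim_r\cbar P_r(X)\longrightarrow\cred X\longrightarrow0 .
\]
By definition, $KX^*(X)$ is the $K$-theory of the ideal and $\mu_X^*$ is the boundary map. We only need the following consequence of exactness in $K$-theory.

\begin{lemma}\label{lem:lift}
If a projection $f\in\cbar X$ extends to a compatible family of projections in the algebras $\cbar P_r(X)$, $r\in\N$, then $\mu_X^*[f]=0$.
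\end{lemma}

\subsection{Pairs of projections}

Let $\Theta$ be the characteristic function of $[\frac12,\infty)$. If a self-adjoint operator $a$ is within $\delta<\frac12$ of a projection $p$, then $\frac12$ is not in the spectrum of $a$ and $\|\Theta(a)-p\|\leqslant2\delta$. In particular $\Theta(a)$ and $p$ have the same rank.

For projections $p,q$ with $p-q$ compact, $\ind(p,q)$ is the Fredholm index of $q\colon\operatorname{ran}p\to\operatorname{ran}q$. It is additive under direct sums and constant along norm continuous paths of such pairs. If $p-q$ has finite rank, then $\ind(p,q)=\tr(p-q)$.

A \emph{projection on} a space means a function on it whose values are projections in a matrix algebra $M_N(\C)$. The size $N$ is never restricted.

\section{An index for slowly varying projections on expanders}\label{sec:defect}

Here we define the defect. We then show that projections of defect one give classes in the kernel of the co-assembly map.

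\subsection{The defect}

For a function $v$ on a finite graph $Y$ with values in a normed space, let $\bar v$ be its mean and $\Lip(v)$ the maximum of $\|v(x)-v(y)\|$ over the edges. The spectral gap of an expander provides a constant $\kappa$ such that, on each of its graphs $Y$,
\begin{equation}\label{eq:poincare}
\frac1{|Y|}\sum_{y\in Y}\|v(y)-\bar v\|^2\leqslant\kappa^2\Lip(v)^2
\end{equation}
for all functions $v$ with values in a Hilbert space.

\begin{lemma}\label{lem:mean}
If $Y$ satisfies \eqref{eq:poincare}, then $\|\overline{fg}-\bar f\,\bar g\|\leqslant\kappa^2\Lip(f)\Lip(g)$ for all functions $f,g$ from $Y$ to the bounded operators on a Hilbert space.
\end{lemma}

\begin{proof}
The operator $\overline{fg}-\bar f\,\bar g$ is the mean of $(f-\bar f)(g-\bar g)$. Pair it with unit vectors $\xi,\eta$, use the Cauchy--Schwarz inequality, and apply \eqref{eq:poincare} to $y\mapsto g(y)\xi$ and $y\mapsto f(y)^*\eta$.
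\end{proof}

Let $p$ be a projection on a connected graph $Y$ satisfying \eqref{eq:poincare}. If $\Lip(p)<1$, then the rank of $p$ is constant. If also $\kappa\Lip(p)<\frac12$, then $\|\bar p-\bar p^2\|<\frac14$ by Lemma \ref{lem:mean}.

\begin{definition}
The \emph{defect} of such a projection is $\df(p)=\rank p-\rank\Theta(\bar p)$.
\end{definition}

The defect is additive under direct sums, it vanishes on constants, and $\df(1-p)=-\df(p)$.

Now let $X$ be a uniformly discrete space of bounded geometry. By an \emph{expander in} $X$ we mean an expander $(Y_n)$ whose vertex sets are pairwise disjoint subsets of $X$, with adjacent vertices at distance at most $1$.

\begin{lemma}\label{lem:Def}
An expander $(Y_n)$ in $X$ determines a homomorphism
\[
\Def\colon K_0(\cred X)\longrightarrow\cZ
\]
with the following property. Suppose that $f\in\cbar X$ is a projection, and that for large $n$ the restriction $f|_{Y_n}$ is the direct sum of a constant and a projection $q_n$ on $Y_n$. Then $\Def[f]=(\df(q_n))_n$.
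\end{lemma}

\begin{proof}
Choose $y_n\in Y_n$. Let $f$ be a self-adjoint lift of a projection in a matrix algebra over $\cred X$, and let $\bar f_n$ be the mean of $f$ over $Y_n$. The sets $Y_n$ tend to infinity, so $\Lip(f|_{Y_n})\to0$ and $\sup_{Y_n}\|f^2-f\|\to0$. By Lemma \ref{lem:mean}, $\|\bar f_n^{\,2}-\bar f_n\|\to0$ as well. Since $f(y_n)-\bar f_n$ is compact, the integer
\[
\ind\big(\Theta(f(y_n)),\Theta(\bar f_n)\big)
\]
is defined for large $n$. Suppose that $f'$ lifts a projection at distance less than $\frac14$ from the first. Linear interpolation between $f$ and $f'$ shows that the two sequences of integers agree for large $n$. The class of the sequence in $\cZ$ therefore depends only on the homotopy class of the projection. It is additive, so it defines a homomorphism on $K_0$. The last assertion is immediate from the formula.
\end{proof}

\subsection{Classes in the kernel of the co-assembly map}

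We need projections that vary slowly and are topologically trivial. The null-homotopy is not required to vary slowly.

\begin{definition}\label{def:trivial}
Let $r\geqslant1$ and $\eta>0$. A projection $q$ on $X$ is \emph{$(r,\eta)$-trivial} if it extends to a continuous projection $\tilde q$ on $P_r(X)$ such that
\begin{enumerate}
\item $\tilde q$ oscillates by at most $\eta$ on each simplex;
\item $\tilde q$ is homotopic to a constant $c$, through projections that equal $c$ outside a fixed finite subcomplex.
\end{enumerate}
\end{definition}

This property passes to $1-q$ and to direct sums, with the same $r$ and $\eta$.

\begin{proposition}\label{prop:kernel}
Let $(Y_n)$ be an expander in $X$, and let $N_n\supset Y_n$ be pairwise disjoint finite sets. Let $r_n\to\infty$ be integers and let $\eta_n\to0$. Suppose that for each large $n$ there is an $(r_n,\eta_n)$-trivial projection $q_n$ on $X$ which is constant outside $N_n$ and has $\df(q_n|_{Y_n})=1$. Then $\Def$ maps the kernel of $\mu_X^*$ onto $\cZ$.
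\end{proposition}

\begin{proof}
Let $(d_n)$ be any sequence of integers. Replacing $q_n$ by a direct sum of copies of $q_n$ or of $1-q_n$, or by a constant, we may assume that $\df(q_n|_{Y_n})=d_n$ for large $n$. For the other $n$ let $q_n$ be constant. Write $c_n$ for the value of $q_n$ outside $N_n$.

We first extend $\tilde q_n$ to all the Rips complexes. Take the homotopy from $c_n$ to $\tilde q_n$ on $P_{r_n}(X)$. Extend it over $P_{r_n+1}(X)$, skeleton by skeleton, to a homotopy that starts at $c_n$. On a simplex whose boundary carries the constant homotopy, use the constant extension. The complex is locally finite and finite dimensional, so the new homotopy is still constant outside a finite subcomplex. Repeating this and evaluating at the final time, we obtain compatible extensions $\tilde q_n$ on all $P_r(X)$. Each equals $c_n$ outside a compact set.

Identify $V$ with the direct sum of the spaces on which the $q_n$ act, and put
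\[
f=\bigoplus_n\tilde q_n,\qquad c=\bigoplus_nc_n .
\]
On a fixed simplex we have $\|\tilde q_n-c_n\|\leqslant\eta_n$ for large $n$, because the simplex lies in $P_{r_n}(X)$ and has no vertex in $N_n$. Hence $f$ is continuous on each $P_r(X)$, and $f-c$ has compact values.

Next fix $r$ and $R$. There is $r'$ such that any two points of $P_r(X)$ at distance at most $R$ lie in a common simplex of $P_{r'}(X)$. When $r_n\geqslant r'$, the values of $\tilde q_n$ at two such points differ by at most $\eta_n$. Any finite number of the summands are constant outside a compact set. So $f$ has vanishing variation on $P_r(X)$.

By Lemma \ref{lem:lift} we have $\mu_X^*[f]=0$. By Lemma \ref{lem:Def} we have $\Def[f]=(d_n)$.
\end{proof}

On a finite graph, topological triviality can always be arranged. The reason is that reduced $K$-theory is nilpotent, whereas the rank of the mean is multiplicative.

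\begin{lemma}\label{lem:tensor}
Let $Y$ be a finite connected graph of degree at most $D$ that satisfies \eqref{eq:poincare}. Let $r\geqslant1$, and let $j>(D+1)^r$ be odd. Let $p$ be a projection on $Y$ with $\df(p)=1$ and $\Lip(p)\leqslant\varepsilon$, where $4j\varepsilon\max(\kappa,r)\leqslant1$. Then there is an $(r,4jr\varepsilon)$-trivial projection $q$ on $Y$ with $\df(q)=1$. It is a direct sum of constants and of projections $p^{\otimes i}$ and $1-p^{\otimes i}$ with $i\leqslant j$.
\end{lemma}

\begin{proof}
Let $k=\rank p$, so that $\Theta(\bar p)$ has rank $k-1$. Let $i\leqslant j$. Lemma \ref{lem:mean} gives $\|\bar p-\Theta(\bar p)\|\leqslant2\kappa^2\varepsilon^2$. By induction it also gives $\|\overline{p^{\otimes i}}-\bar p^{\otimes i}\|\leqslant\kappa^2i^2\varepsilon^2$. Therefore
\[
\big\|\overline{p^{\otimes i}}-\Theta(\bar p)^{\otimes i}\big\|\leqslant3\kappa^2j^2\varepsilon^2<\tfrac12,
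\]
and $\df(p^{\otimes i})=k^i-(k-1)^i$.

Write $(t-k)^j=\sum_ia_it^i$. Let $q_0$ be the direct sum of $a_i$ copies of $p^{\otimes i}$ for $a_i>0$, and of $|a_i|$ copies of $1-p^{\otimes i}$ for $a_i<0$. Then
\[
\df(q_0)=\sum_ia_i\big(k^i-(k-1)^i\big)=0-(-1)^j=1 .
\]

Extend $p$ to $P_r(Y)$ by $\tilde p(\sum s_ly_l)=\Theta(\sum s_lp(y_l))$. It oscillates by at most $4r\varepsilon$ on each simplex. Forming the same tensor powers and sums from $\tilde p$ gives an extension $\tilde q_0$ of oscillation at most $4jr\varepsilon$. Its class in $\widetilde K^0(P_r(Y))$ is $([\tilde p]-k)^j$. This is zero, because $P_r(Y)$ is connected and has dimension less than $j$. So $\tilde q_0\oplus1_m\oplus0_m$ is null-homotopic for large $m$, and we take $q=q_0\oplus1_m\oplus0_m$.
\end{proof}

\section{Slowly varying projections of defect one}\label{sec:construction}

We now construct the projections that Section \ref{sec:defect} asks for, and deduce Theorem \ref{thm:main}. Let $H=\ell^2(\Gamma\times\N)$, and let $\lambda$ be the action of $\Gamma$ on $H$ by left translation. Operators on $H$ act diagonally on $H\oplus H$, and we put $e=1\oplus0$.

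\subsection{Operators of index one on the regular representation}

If $\Gamma$ has a $\gamma$-element, then there are a separable proper $\Gamma$-$C^*$-algebra $A$ and classes in $KK^\Gamma(\C,A)$ and $KK^\Gamma(A,\C)$ whose product $\gamma$ restricts to $1$ on each finite subgroup. We use only the restriction to the trivial subgroup. Tu proved that a countable group which coarsely embeds into Hilbert space has a $\gamma$-element \cite{Tu2}.

The next lemma is a form of the known fact that $\gamma$ is carried by tempered representations. Dadarlat used this fact to construct almost multiplicative maps \cite{Dad}.

\begin{lemma}\label{lem:gamma}
If $\Gamma$ has a $\gamma$-element, then there is an essentially unitary operator $F$ on $H$, of index one, that commutes with $\lambda(\Gamma)$ modulo compact operators.
\end{lemma}

\begin{proof}
The Kasparov product $\gamma$ is represented on a graded Hilbert space $H_0\oplus H_1=\mathcal E\mathbin{\hat\otimes_A}H'$, where $\mathcal E$ is a Hilbert $A$-module on which $\C$ acts unitally. This gives an essentially unitary operator $F_0\colon H_0\to H_1$ of index one that intertwines the two actions of $\Gamma$ modulo compact operators.

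The algebra $A$ is a $C_0(Z)$-algebra for a proper $\Gamma$-space $Z$. So each $H_i$ carries a nondegenerate covariant representation of $C_0(Z)$. Take a cut-off function $c\geqslant0$ on $Z$ with $\sum_gg(c)^2=1$. Then $\xi\mapsto\sum_g\delta_g\otimes c\,g^{-1}\xi$ embeds $H_i$ equivariantly and isometrically into a multiple of the regular representation. It follows that $H_i\oplus H\cong H$ equivariantly. We take $F=F_0\oplus1$.
\end{proof}

Commutation modulo compact operators can be traded for approximate commutation in norm. This is a standard use of quasicentral approximate units, cf.\ \cite{DWW}. We need the result to have finite support.

\begin{lemma}\label{lem:k}
Let $\fA\subset B(H)$ be a separable unital $C^*$-algebra. Suppose that an essentially unitary operator $F$ of index one commutes with $\fA$ modulo compact operators. Then there are self-adjoint operators $k_i$ on $H\oplus H$, each with finitely many nonzero matrix entries, such that $e+k_i$ is a projection, $\tr k_i=1$, and $\|[k_i,a]\|\to0$ for all $a\in\fA$.
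\end{lemma}

\begin{proof}
Replacing $F$ by its polar part, we may assume $\|F\|\leqslant1$. Let $(u_i)$ be an approximate unit of positive contractions in $\K(H)$ that is quasicentral for $\fA$. Put $T_i=F(1-u_i)$. This is an essentially unitary contraction of index one, and
\[
[T_i,a]=[F,a](1-u_i)-F[u_i,a]\longrightarrow0\qquad(a\in\fA).
\]
The same convergence holds for $T_i^*$ and for $(1-T_i^*T_i)^{1/2}$. Consider the isometry
\[
w_i=\begin{pmatrix}T_i\\(1-T_i^*T_i)^{1/2}\end{pmatrix}\colon H\longrightarrow H\oplus H .
\]
The projections $w_iw_i^*$ asymptotically commute with $\fA$. They differ from $e$ by compact operators, and $\ind(w_iw_i^*,e)=\ind T_i=1$.

Choose coordinate projections $\chi_i$ of finite rank such that $b_i=e+\chi_i(w_iw_i^*-e)\chi_i$ is within $1/(4i)$ of $w_iw_i^*$. They commute with $e$. Then $k_i=\Theta(b_i)-e$ has all the stated properties.
\end{proof}

\subsection{Transplanting to finite graphs}

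The operator $k_i$ lives on a finite ball of $\Gamma$, so we can place a copy of it around each vertex of $X_n$. Each copy raises the rank by one. In the mean, the copies are spread so thinly that they disappear.

\begin{proposition}\label{prop:transplant}
Let $X$ be an expander that is locally modelled on a group $\Gamma$ with a $\gamma$-element. Then there are projections $p_n$ on $X_n$ with $\Lip(p_n)\to0$ and $\df(p_n)=1$ for large $n$.
\end{proposition}

\begin{proof}
Let $\fA$ be any algebra as in Lemma \ref{lem:k} that contains $\lambda(\Gamma)$. By Lemma \ref{lem:gamma}, the algebra generated by $\lambda(\Gamma)$ will do. Let $B(R)$ be the ball of radius $R$ about $1\in\Gamma$. By repeating each term of the sequence $(k_i)$ often enough, we obtain a sequence $(k_n)$ with the properties in Lemma \ref{lem:k}, and integers $R_n\to\infty$ and $m_n$, such that for large $n$
\begin{enumerate}
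\item[(a)] $k_n$ is supported on the two copies of $B(R_n)\times\{1,\dots,m_n\}$;
\item[(b)] $g\mapsto xg$ is injective on $B(4R_n)$ for every $x\in X_n$;
\end{enumerate}
and such that $|B(R_n)|/|X_n|\to0$.

Let $\Omega_n'=X_nB(2R_n)$, a finite subset of $\Omega_n$. For $x\in X_n$, the rule $\delta_g\mapsto\delta_{xg}$ defines an isometry
\[
J_x\colon\ell^2(B(2R_n))\otimes\C^{2m_n}\longrightarrow\ell^2(\Omega_n')\otimes\C^{2m_n}.
\]
Write $e_n$ for the projection $1\otimes(1_{m_n}\oplus0_{m_n})$ on the target, and put
\begin{equation}\label{eq:pn}
p_n(x)=e_n+J_xk_nJ_x^* .
\end{equation}
This is a projection of rank $\rank e_n+1$. If $y=xs$ is adjacent to $x$, then $J_yk_nJ_y^*=J_x\lambda_sk_n\lambda_s^*J_x^*$. Hence
\[
\Lip(p_n)\leqslant\max_{s\in S}\|[k_n,\lambda_s]\|\longrightarrow0 .
\]

Since $\|k_n\|\leqslant1$, both $J_xk_nJ_x^*$ and its negative are dominated by the characteristic function of $xB(R_n)$. A point of $\Omega_n'$ lies in at most $|B(R_n)|$ of these sets. Therefore
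\[
\|\bar p_n-e_n\|\leqslant|B(R_n)|/|X_n|\longrightarrow0 .
\]
For large $n$ the projection $\Theta(\bar p_n)$ has the rank of $e_n$, so $\df(p_n)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $p_n$ from Proposition \ref{prop:transplant}. If $r_n\to\infty$ slowly enough, Lemma \ref{lem:tensor} turns $p_n$ into an $(r_n,\eta_n)$-trivial projection $q_n$ on $X_n$ of defect one, with $\eta_n\to0$. We may also assume $r_n<d(X_n,X\setminus X_n)$. Then $P_{r_n}(X_n)$ is a component of $P_{r_n}(X)$. Extend $q_n$ to $X$ by the constant to which $\tilde q_n$ is homotopic. The extension is still $(r_n,\eta_n)$-trivial, and Proposition \ref{prop:kernel} applies with $Y_n=N_n=X_n$.
\end{proof}

\section{Co-assembly on a group containing an expander}\label{sec:group}

This section proves Theorem \ref{thm:group}. We embed an expander of large girth in a group, and extend the projections of Proposition \ref{prop:transplant} so that they become constant a short distance away.

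\subsection{Lipschitz null-homotopies on graphs}

The distance available will be much smaller than the girth, so the estimates must not depend on the size of the graph. Wang, Xie and Yu \cite{WXY} showed that $K$-theory classes and homotopies on a simplicial complex can be realized with Lipschitz bounds that depend only on its dimension. They then pull these back along maps of small Lipschitz constant. We follow the same scheme. Only dimension one is needed, and there the bound has a direct proof. We write $|Y|$ for the metric graph of $Y$ with edges of length one.

\begin{lemma}\label{lem:graph}
Let $p$ be a projection on a finite connected graph $Y$ with $\Lip(p)\leqslant\varepsilon\leqslant\frac12$. There is a projection $E$ on $|Y|\times[0,1]$ such that
\begin{enumerate}
\item $E(\cdot,0)$ is $6\varepsilon$-Lipschitz and extends $p\oplus0$;
\item $E(\cdot,1)$ is constant;
\item $E$ is $10$-Lipschitz in the first variable and $4$-Lipschitz in the second.
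\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_0$ be one of the values of $p$, and choose unitaries $u_y$ with $p(y)=u_yp_0u_y^*$. Orient the edges. For an edge from $x$ to $y$ there is a unitary $v$ with $p(y)=vp(x)v^*$ and $\|v-1\|\leqslant\sqrt2\,\varepsilon$. Thus $v=\exp(ib)$ with $b$ self-adjoint and $\|b\|\leqslant3\varepsilon$. The unitary $u_x^*v^*u_y$ commutes with $p_0$. It equals $\exp(ib')$, where $b'$ is self-adjoint, commutes with $p_0$ and has norm at most $\pi$. On this edge put
\[
U(s)=\exp(isb)\,u_x\exp(isb'),\qquad0\leqslant s\leqslant1 .
\]
We obtain a $5$-Lipschitz unitary function $U$ on $|Y|$. On the edge, $Up_0U^*=\exp(isb)p(x)\exp(-isb)$, which is $6\varepsilon$-Lipschitz. Finally let $E(\cdot,t)=w_tw_t^*$, where
\[
w_t=\begin{pmatrix}\cos(\pi t/2)\,Up_0\\ \sin(\pi t/2)\,p_0\end{pmatrix}.
\]
Since $w_t^*w_t=p_0$, this is a projection, and (1)--(3) follow.
\end{proof}

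\subsection{Extension from a subgraph}

We call a metric space $\delta$-hyperbolic if any four of its points satisfy
\begin{equation}\label{eq:four}
d(x,y)+d(z,w)\leqslant\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+2\delta .
\end{equation}
A finitely supported probability measure $\nu$ on a metric tree has a barycentre $\bary(\nu)$, which minimizes the mean squared distance. It lies in the convex hull of the support and depends only on that hull and on $\nu$. The map $\bary$ is $1$-Lipschitz for the $L^1$-Wasserstein metric \cite[Theorem 6.3]{Sturm}.

\begin{proposition}\label{prop:extend}
Given positive integers $\delta,D,r$ and $\eta>0$, there are $L\in\N$ and $\varepsilon>0$ with the following property. Let $Z$ be a connected graph of bounded degree whose balls of radius $7L$ are $\delta$-hyperbolic in the induced metric. Let $Y\subset Z$ be a finite isometrically embedded subgraph of degree at most $D$ and girth at least $100L$. If $p$ is a projection on $Y$ with $\Lip(p)\leqslant\varepsilon$, then $p\oplus0$ extends to an $(r,\eta)$-trivial projection on $Z$ that is constant outside the $2L$-neighbourhood of $Y$.
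\end{proposition}

\begin{proof}
Put $c=10\delta+2$ and $M=(D+1)^c$, and let $L\geqslant\max(c,r)$. For a vertex $z$, let $h(z)=d(z,Y)$ and let $\phi(z)$ be a nearest vertex of $Y$. We start with a local form of the usual contraction property of nearest point projections.

\begin{claim*}
If $h(z),h(z')\leqslant3L$ and $d(z,z')\leqslant L$, then
\begin{equation}\label{eq:contract}
d(\phi(z),\phi(z'))\leqslant c+\max\{0,\ d(z,z')-h(z)-h(z')\}.
\end{equation}
\end{claim*}

Write $y=\phi(z)$, $y'=\phi(z')$ and $\ell=d(y,y')$. We may assume $\ell>5\delta+1$. All the points used below lie within $7L$ of $y$. Let $w$ be the vertex at distance $2\delta+1$ from $y$ on a geodesic of $Y$ from $y$ to $y'$. Since $d(z,w)\geqslant h(z)$, inequality \eqref{eq:four} gives
\[
h(z)+\ell\leqslant\max\{h(z)+\ell-1,\ d(z,y')+4\delta+1\}.
\]
Thus $d(z,y')\geqslant h(z)+\ell-4\delta-1$. In the same way $d(z',y)\geqslant h(z')+\ell-4\delta-1$. Adding these and using \eqref{eq:four} again, we get
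\[
h(z)+h(z')+2\ell\leqslant\max\{d(z,z')+\ell,\ h(z)+h(z')\}+c .
\]
As $2\ell>c$, the maximum is attained by the first term. The claim follows.

Next we construct a map to $|Y|$ that varies slowly on the shell $\{L\leqslant h\leqslant2L\}$. Balls of radius $3L$ in $|Y|$ are convex subtrees, and all barycentres below are taken in such balls. For $z$ in the shell and $y\in Y$ put
\[
\theta_y(z)=\max\{0,\ L-d(z,\phi^{-1}(y))\}.
\]
Each $\theta_y$ is $1$-Lipschitz, and $\theta_{\phi(z)}(z)=L$. If $\theta_y(z)>0$, then $d(y,\phi(z))\leqslant c$ by \eqref{eq:contract}. So at most $M$ of the weights are nonzero. Let $\nu_z$ be the probability measure proportional to $(\theta_y(z))_y$, and put $\beta(z)=\bary(\nu_z)$.

Suppose that $z,z'$ lie in the shell and $d(z,z')\leqslant r$. Then $\|\nu_z-\nu_{z'}\|_1\leqslant4Mr/L$. By \eqref{eq:contract}, the union of the two supports has diameter at most $3c$. Hence
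\begin{equation}\label{eq:slow}
d(\beta(z),\beta(z'))\leqslant6cMr/L .
\end{equation}
Off the shell put $\beta=\phi$. In all cases $d(\beta(z),\phi(z))\leqslant c$.

We can now write down the extension. Let $t(z)=\min\{1,\max\{0,h(z)/L-1\}\}$, and take $E$ from Lemma \ref{lem:graph}. Consider a simplex $\{z_0,\dots,z_m\}$ of $P_r(Z)$ that has a vertex with $h<2L$. By \eqref{eq:contract}, the points $\beta(z_l)$ lie within $2c+r\leqslant3L$ of $\phi(z_0)$. On this simplex define
\[
\tilde q\Big(\sum s_lz_l\Big)=E\Big(\bary\Big(\sum s_l\delta_{\beta(z_l)}\Big),\ \sum s_lt(z_l)\Big).
\]
On all other simplices $t=1$, and we let $\tilde q$ be the constant $E(\cdot,1)$. Then $\tilde q$ is continuous and equals $p\oplus0$ on $Y$. Replacing $t$ by $s+(1-s)t$, for $0\leqslant s\leqslant1$, gives the homotopy required in Definition \ref{def:trivial}.

It remains to bound the oscillation on a simplex. There are three cases.
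\begin{itemize}
\item Some vertex has $h<L$. Then $t\leqslant r/L$ on the simplex. Comparing with $E(\cdot,0)$, we get the bound $8r/L+12(2c+r)\varepsilon$.
\item Some vertex has $h>2L$. Then $t\geqslant1-r/L$. Comparing with $E(\cdot,1)$, we get the bound $8r/L$.
\item All vertices lie in the shell. Then \eqref{eq:slow} gives the bound $(60cM+4)r/L$.
\end{itemize}
All three bounds are at most $\eta$ once $L$ is large and $\varepsilon$ is small in terms of $\delta,D,r,\eta$.
\end{proof}

\subsection{Construction of the group}

Groups containing expanders were first constructed by Gromov \cite{Gromov}. We use the version of Osajda. Start with an expander of large girth whose diameters are at most a constant times the girths, such as that of \cite{LPS}. By \cite{Osajda}, a subsequence with increasing girths has a labelling by a finite alphabet that satisfies the graphical $C'(1/12)$ condition. Every subfamily $\mathcal Y$ inherits this condition. Let $G(\mathcal Y)$ be the group generated by the alphabet whose relators are the labels of the simple cycles of the graphs in $\mathcal Y$. We quote two facts of graphical small cancellation theory \cite{Ollivier,Gruber,Osajda}.
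\begin{enumerate}
\item[(G1)] Each graph of $\mathcal Y$ embeds isometrically in the Cayley graph of $G(\mathcal Y)$.
\item[(G2)] A nonempty cyclically reduced word that is trivial in $G(\mathcal Y)$ has a cyclic permutation that contains more than half of a relator. In particular, $G(\mathcal Y)$ is hyperbolic when $\mathcal Y$ is finite.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:group}]
We choose a sparse subsequence $Y_1,Y_2,\dots$ of the labelled graphs. Let $D$ bound their degrees. Suppose that $Y_1,\dots,Y_{n-1}$ have been chosen. The group $G_{n-1}=G(\{Y_1,\dots,Y_{n-1}\})$ is $\delta_n$-hyperbolic for some positive integer $\delta_n$. Take $L_n$ and $\varepsilon_n$ from Proposition \ref{prop:extend} for $\delta=\delta_n$, $r=n$ and $\eta=1/n$. By Proposition \ref{prop:transplant}, there is a later graph $Y_n$ of girth at least $100L_n$ that carries a projection $p_n$ with $\Lip(p_n)\leqslant\varepsilon_n$ and $\df(p_n)=1$. Put $G=G(\{Y_1,Y_2,\dots\})$.

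Consider a shortest word that is trivial in $G$ but not in $G_{n-1}$. It is cyclically reduced. By (G2), a cyclic permutation of it contains more than half of a relator from some $Y_m$. If $m<n$, this relator would shorten the word. So $m\geqslant n$, and the word is longer than $50L_n$. It follows that $G_{n-1}\to G$ maps the ball of radius $7L_n$ isometrically onto the ball of radius $7L_n$. Such balls in $G$ are therefore $\delta_n$-hyperbolic.

By (G1) we may regard $Y_n$ as an isometrically embedded subgraph of the Cayley graph of $G$. Since $G$ is infinite, we may translate these subgraphs so that their $2L_n$-neighbourhoods $N_n$ are pairwise disjoint. Proposition \ref{prop:extend} extends $p_n\oplus0$ to an $(n,1/n)$-trivial projection on $G$ that is constant outside $N_n$. Proposition \ref{prop:kernel} now gives the theorem.
\end{proof}

\section{The Kazhdan projection in the quasi-local algebra}\label{sec:ql}

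We finish with Theorem \ref{thm:ql}. Let $W$ be a separable infinite dimensional Hilbert space, and let $\chi_A$ denote the characteristic function of a set $A$. An operator $T$ on $\ell^2(X;W)$ is \emph{quasi-local} if
\[
\omega_T(s)=\sup\{\|\chi_AT\chi_B\|:d(A,B)>s\}
\]
tends to zero as $s\to\infty$. The algebra $C^*_\ql(X)$ consists of the quasi-local operators whose matrix entries $T_{xy}$ are compact. We write $T_n=\chi_{X_n}T\chi_{X_n}$. The Kazhdan projection is $P=\bigoplus P_n$, where $P_n$ projects onto the constant functions on $X_n$ with values in a fixed line of $W$.

A small Lipschitz constant bounds the commutator of a matrix-valued function with an operator of finite propagation, but it gives no such bound for quasi-local operators. We will obtain the bound for the particular functions \eqref{eq:pn} by enlarging the algebra $\fA$.

\subsection{An operator of index one for an amenable action}

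Let $\Gamma$ be exact. We use the following results.
\begin{enumerate}
\item[(E1)] There is a compact metrizable $\Gamma$-space $\Sigma$ on which the action is amenable, such that $\C\subset C(\Sigma)$ induces an isomorphism $K_*^{\mathrm{top}}(\Gamma)\cong K_*^{\mathrm{top}}(\Gamma;C(\Sigma))$. See \cite[Theorem 5.1.7]{BO} and \cite[\S3]{Higson}.
\item[(E2)] The assembly map $K_*^{\mathrm{top}}(\Gamma;C(\Sigma))\to K_*(C(\Sigma)\rtimes\Gamma)$ is an isomorphism, and $C(\Sigma)\rtimes\Gamma$ satisfies the universal coefficient theorem \cite{Tu1}. The full and reduced crossed products agree.
\item[(E3)] For any Hilbert space $W'$, every quasi-local operator on $\ell^2(\Gamma;W')$ is a norm limit of operators of finite propagation \cite{SZ}.
\end{enumerate}

Choose a dense sequence $(\sigma_l)_{l\in\N}$ in $\Sigma$ in which each term is repeated infinitely often. For $b\in C(\Sigma)$ define $\rho(b)$ on $H$ by $\rho(b)\delta_{(g,l)}=b(g\sigma_l)\delta_{(g,l)}$. Together with $\lambda$, this gives a faithful representation of $C(\Sigma)\rtimes\Gamma$. Its image $\fA$ contains no nonzero compact operator.

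\begin{lemma}\label{lem:amenable}
There is an essentially unitary operator of index one on $H$ that commutes with $\fA$ modulo compact operators.
\end{lemma}

\begin{proof}
By (E1) and (E2), the composite
\[
K_0^{\mathrm{top}}(\Gamma)\longrightarrow K_0(C^*_{\max}\Gamma)\longrightarrow K_0(\fA)
\]
is an isomorphism. The class of a free orbit maps to $[1]$ in both groups on the right. The trivial representation of $\Gamma$ therefore gives a homomorphism $K_0(\fA)\to\Z$ that sends $[1]$ to $1$. By the universal coefficient theorem, it comes from an even Fredholm module over $\fA$. This module consists of two unital representations and an essentially unitary operator $F_0$ of index one that intertwines them modulo compact operators.

Add the representation on $H$ to both sides, and replace $F_0$ by $F_0\oplus1$. By Voiculescu's theorem \cite[Chapter 3]{HR}, both enlarged representations are unitarily equivalent, modulo compact operators, to the representation on $H$. Transport $F_0\oplus1$ along these equivalences.
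\end{proof}

\subsection{Commutators with quasi-local operators}

From now on, $p_n$ is defined by \eqref{eq:pn}, with the operators $k_n$ that Lemmas \ref{lem:k} and \ref{lem:amenable} provide for this algebra $\fA$. As before, $\Lip(p_n)\to0$ and $\df(p_n)=1$ for large $n$. We let $p_n$ act by multiplication on $\ell^2(X_n;W)\otimes\ell^2(\Omega_n')\otimes\C^{2m_n}$.

\begin{proposition}\label{prop:commute}
For every $T\in C^*_\ql(X)$ we have $\|[T_n\otimes1,p_n]\|\to0$.
\end{proposition}

\begin{proof}
Assume $\|T\|\leqslant1$. Write $R=R_n$ and $K=p_n-e_n$. Since $e_n$ is constant, we must estimate $[T_n\otimes1,K]$.

\emph{Localization.} Let $Q_0$ and $Q$ be the projections onto the pairs $(x,z)\in X_n\times\Omega_n'$ with $z\in xB(R)$ and $z\in xB(2R)$ respectively. Then $K=Q_0KQ_0$. The operator $T_n\otimes1$ does not change the coordinate $z$. If $x\in zB(R)$ and $y\notin zB(2R)$, then $d(x,y)>R$. So the compression $T^\flat=Q(T_n\otimes1)Q$ satisfies
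\begin{equation}\label{eq:local}
\|[T_n\otimes1,K]-[T^\flat,K]\|\leqslant2\omega_T(R).
\end{equation}

On the range of $Q$ we use the coordinates $(x,g)\in X_n\times B(2R)$, where $z=xg$. In these coordinates $K=1\otimes k_n$. The entry of $T^\flat$ at $((x,g),(y,h))$ is $T_{xy}$ if $xg=yh$, and it is zero otherwise.

Thus $T^\flat$ is the direct sum over $z$ of operators $T^{n,z}\otimes1_{2m_n}$. We index the basis of the block by $g$, so that $x=zg^{-1}$, and regard $T^{n,z}$ as an operator on $\ell^2(\Gamma;W)$. If $xg=yh$, then $y=xgh^{-1}$ with $|gh^{-1}|\leqslant4R$. Condition (b) in the proof of Proposition \ref{prop:transplant} then shows that $|gh^{-1}|\leqslant d(x,y)$. Hence, for the metric $|gh^{-1}|$ on $\Gamma$, every $T^{n,z}$ has quasi-locality modulus at most $\omega_T$.

Fix $0<\delta<1$. Apply (E3) to the direct sum of all the $T^{n,z}$. We get $s$ such that each $T^{n,z}$ is within $\delta$ of an operator of propagation at most $s$.

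\emph{Smoothing.} Consider a continuous map $\xi$ from $\Sigma$ to the nonnegative unit vectors of $\ell^2(\Gamma)$, all supported in one finite set. Put
\[
b_a(\sigma)=\langle\xi(\sigma),\,a\,\xi(a^{-1}\sigma)\rangle\qquad(a\in\Gamma).
\]
Then $b_a=0$ outside a finite set $\Lambda\subset\Gamma$. Since the action is amenable, we can choose $\xi$ so that $\sum_{|a|\leqslant s}\|b_a-1\|\leqslant\delta$. For each $l$, the kernel
\[
\psi_l(g,h)=\langle g^{-1}\xi(g\sigma_l),\,h^{-1}\xi(h\sigma_l)\rangle=b_{gh^{-1}}(g\sigma_l)
\]
is positive definite and equals $1$ on the diagonal. Schur multiplication by $\psi_l$ is therefore a contraction. It moves an operator $T'$ of propagation at most $s$ by at most $\delta\|T'\|$. So it moves each $T^{n,z}$ by at most $4\delta$.

Let $T^\sharp$ be obtained from $T^\flat$ by multiplying, for each $z$ and $l$, the two copies of $T^{n,z}$ with index $l$ by $\psi_l$. Then $\|T^\sharp-T^\flat\|\leqslant4\delta$. In the coordinates $(x,g)$,
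\[
T^\sharp=\sum_{a\in\Lambda}T^{(a)}\otimes\chi\,\rho(b_a)\lambda_a\,\chi .
\]
Here $\chi$ is the projection onto the two copies of $B(2R)\times\{1,\dots,m_n\}$. The operator $T^{(a)}$ keeps only the entries $T_{x,xa}$ of $T_n$, so its norm is at most $1$.

\emph{Conclusion.} For large $n$ we have $\Lambda\subset B(R)$. Since $k_n$ is supported over $B(R)$, the cut-offs $\chi$ do not affect the commutator with $k_n$. Therefore
\[
\|[T^\sharp,K]\|\leqslant\sum_{a\in\Lambda}\|[\rho(b_a)\lambda_a,k_n]\|\longrightarrow0,
\]
because $\rho(b_a)\lambda_a\in\fA$. Together with \eqref{eq:local}, this gives $\limsup\|[T_n\otimes1,K]\|\leqslant8\delta$. As $\delta$ was arbitrary, the proposition follows.
\end{proof}

\subsection{Pairing with the image of the assembly map}

We use the description of $\mu_X$ by localization algebras \cite{Yu}, \cite[Chapters 6 and 7]{WY2}. The algebra $C^*_L(P_r(X))$ is the closure of the bounded uniformly continuous paths $(a_t)_{t\geqslant1}$ of locally compact operators whose propagation is bounded and tends to zero. Its $K$-theory is the locally finite $K$-homology of $P_r(X)$. Evaluation at $t=1$ induces $\mu_X$, in the limit over $r$.

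To identify the underlying Hilbert space with $\ell^2(X;W)$, we partition $P_r(X)$ into Borel sets indexed by $x\in X$. The set with index $x$ is a neighbourhood of $x$ contained in the open star of $x$.

\begin{proof}[Proof of Theorem \ref{thm:ql}]
Fix $r\geqslant1$. We construct a homomorphism $I\colon K_0(C^*_\ql(X))\to\cZ$ that vanishes on the image of $K_0(C_L^*(P_r(X)))$ and sends $[P]$ to $(1,1,\dots)$. This element has infinite order and $r$ is arbitrary, so the theorem will follow.

Apply Lemma \ref{lem:tensor} to $p_n$, with this $r$ and a fixed $j$. For large $n$ we get $(r,\eta_n)$-trivial projections $q_n$ on $X_n$ of defect one, with $\eta_n\to0$. Let $c_n$ be the constant to which $\tilde q_n$ is homotopic. The form of $q_n$ and Proposition \ref{prop:commute} give
\[
\|[T_n\otimes1,q_n]\|\leqslant j\,\|[T_n\otimes1,p_n]\|\longrightarrow0\qquad(T\in C^*_\ql(X)).
\]
The map $T\mapsto T_n$ is asymptotically multiplicative, since $d(X_n,X\setminus X_n)\to\infty$. So we have $*$-homomorphisms
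\[
\Phi_q,\Phi_c\colon C^*_\ql(X)\longrightarrow\prod\K\Big/\bigoplus\K,\qquad\Phi_q(T)=\big(q_n(T_n\otimes1)q_n\big)_n,\quad\Phi_c(T)=(T_n\otimes c_n)_n .
\]
The group $K_0$ of the target is $\cZ$. Put $I=(\Phi_c)_*-(\Phi_q)_*$.

The element $\Phi_q(P)$ is also represented by $(P_n\otimes1)q_n(P_n\otimes1)=P_n\otimes\bar q_n$. Hence
\[
I[P]=\big(\rank q_n-\rank\Theta(\bar q_n)\big)_n=(1,1,\dots).
\]

Now let $(a_t)$ be a projection in a matrix algebra over the unitization of $C_L^*(P_r(X))$, with scalar part $a_\infty$. For large $n$, the complex $Z_n=P_r(X_n)$ is a component of $P_r(X)$. Let $a_{t,n}$ be the compression of $a_t$ to $Z_n$. Let $q$ be a Borel projection on $Z_n$. If $\|a_{t,n}^2-a_{t,n}\|$ and $\|[a_{t,n}\otimes1,q]\|$ are less than $\frac1{10}$, we can define
\[
\iota_n(t,q)=\ind\big(\Theta(q(a_{t,n}\otimes1)q),\ a_\infty\otimes q\big).
\]
This integer is constant along norm continuous paths on which the two bounds hold. We view $q_n$ as a Borel function on $Z_n$ by means of the partition. Then the $n$th term of $I([a_1]-[a_\infty])$ is $\iota_n(1,c_n)-\iota_n(1,q_n)$ for large $n$.

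Let $D$ bound the degrees. For an operator $T$ of propagation at most $s$ on $\ell^2(X;W)$, the Schur test gives
\[
\|[T_n\otimes1,q_n]\|\leqslant s(D+1)^s\Lip(q_n)\|T\| .
\]
The path $(a_t)$ is a uniform limit of paths of bounded propagation. So $\|a_{t,n}^2-a_{t,n}\|$ and $\|[a_{t,n}\otimes1,q_n]\|$ tend to zero as $n\to\infty$, uniformly in $t$. Also $\|q_n-\tilde q_n\|\leqslant\eta_n$. For all large $n$ and all $t$ we therefore have
\[
\iota_n(1,q_n)=\iota_n(t,q_n)=\iota_n(t,\tilde q_n),\qquad\iota_n(1,c_n)=\iota_n(t,c_n).
\]

Fix such an $n$. As $t\to\infty$, the operator $a_{t,n}$ asymptotically commutes with every continuous function on $Z_n$. The convergence is uniform on the compact family of projections that forms the homotopy from $\tilde q_n$ to $c_n$. Hence $\iota_n(t,\tilde q_n)=\iota_n(t,c_n)$ for large $t$. We conclude that $I([a_1]-[a_\infty])=0$, as required.
\end{proof}

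\end{document}
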